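\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\cv}[1]{\|#1\|_{Cv_p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $L^p$-boundedness of pseudo differential operators on rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pusti and Rana on the $L^p$-boundedness of pseudo differential operators on rank one Riemannian symmetric spaces of noncompact type. The inversion formula for the Abel transform reduces it to Mikhlin's theorem and the Hausdorff--Young inequality on the line. The proof needs one derivative in the space variable instead of two, and it also covers $p=2$.
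\end{abstract}

\maketitle

\section{\textbf{Introduction}}

On Euclidean space a symbol $a(x,\xi)$ acts through the formula
\[
a(x,D)f(x)=\int e^{2\pi i x\cdot\xi}\,a(x,\xi)\,\mathcal Ff(\xi)\,d\xi .
\]
Symbols of order zero give bounded operators on $L^p$ for $1<p<\infty$ \cite[Chapter VI]{St93}. For symbols that do not depend on $x$, this is contained in the H\"ormander--Mikhlin multiplier theorem.

Consider instead a rank one symmetric space $\X=G/K$ of noncompact type and dimension $d$. Clerc and Stein \cite{CS} found that for $p\neq2$ an $L^p$ multiplier on $\X$ must be holomorphic inside the strip
\[
S_p=\{\lambda\in\C:|\Im\lambda|\le\rho_p\},\qquad \rho_p=\Big|\frac2p-1\Big|\rho .
\]
Sufficient conditions of H\"ormander--Mikhlin type were given by Stanton and Tomas \cite{ST}, Taylor \cite{Ta} and Anker \cite{An}, among others. Ionescu \cite{Io} allowed singularities at $\pm i\rho_p$; see \cite{Wr} for later refinements.

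Pusti and Rana \cite{PR} let the multiplier depend on the point of $\X$. With the notation recalled in Section \ref{sec:prelim}, they studied the operator
\begin{equation}\label{eq:def}
\Psi_\sigma f(x)=\int_\R\int_K\sigma(x,\lambda)\,\widetilde f(\lambda,k)\,
e^{-(i\lambda+\rho)H(x^{-1}k)}\,|c(\lambda)|^{-2}\,dk\,d\lambda,
\qquad f\in C_c^\infty(\X).
\end{equation}
Their main result \cite[Theorem 1.6]{PR} is the theorem below for $p\neq2$, with \eqref{eq:hyp} assumed also for $\beta=2$. Throughout the paper
\[
n=\Big[\frac{d+1}2\Big].
\]

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Let $\sigma:\X\times S_p\to\C$ be smooth, even in $\lambda$, and holomorphic in $\lambda$ on the interior of $S_p$ (no condition if $p=2$). Assume that
\begin{equation}\label{eq:hyp}
\big|\partial_s^\beta\partial_\lambda^\alpha\,\sigma(ga_s,\lambda)\big|\le C_\sigma(1+|\lambda|)^{-\alpha},
\qquad 0\le\alpha\le n+1,\quad \beta=0,1,
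\end{equation}
for all $g\in G$, $s\in\R$ and $\lambda\in S_p$. Then $\Psi_\sigma$ extends to a bounded operator on $L^p(\X)$, of norm at most $C(\X,p)\,C_\sigma$.
\end{theorem}

Our proof starts from an exact formula,
\[
\Psi_\sigma f(x)=c_\X\int_0^\infty Du(x,s)\,B_sf(x)\,ds .
\]
Here $u(x,\cdot)$ is the Euclidean Fourier transform of $\sigma(x,\cdot)$, $D$ is an explicit differential operator of order $n$ in $s$, and $B_s$ integrates $f$ against a positive weight on the ball of radius $s$. For small $s$ the integral is an average of one-dimensional singular integrals along geodesics. For large $s$ it is controlled by H\"older's inequality.

\begin{remark}
\begin{enumerate}
\item The proof in \cite{PR} treats the local part with the Bessel expansion of spherical functions from \cite{ST}, the Euclidean theorem on pseudo differential operators, and a generalized transference principle. For the global part it uses the Harish-Chandra expansion with symbol estimates for the remainder, and a comparison of Iwasawa and Cartan coordinates on $\overline NA$. Both parts need bounds for derivatives of the $c$-function. Rana and Ruzhansky \cite{RR} follow a similar scheme on $\mathrm{SL}(2,\R)$. We use none of these results, and no multiplier theorem on $\X$.

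\item For $p=2$ we obtain $L^2$-boundedness for symbols of order zero, with no holomorphy and no left $K$-invariance. The rank one $L^2$ problem was left open in \cite[Section 8]{PR}. The partial results given there without holomorphy concern $K$-biinvariant functions and, for general $\X$ of rank one, symbols of negative order.

\item The individual devices are known. The splitting into local and global parts goes back to \cite{CS}. Working with the Euclidean Fourier transform of the multiplier is central in \cite{Ta,An}, and the explicit inverse Abel transform is used for kernel estimates in \cite{ADY,APV}. Transference along $A$ is the method of Coifman and Weiss \cite{CW}, applied to this kind of problem in \cite{ST,PR}. Freezing the space variable by a Sobolev inequality is familiar on compact groups \cite{RT}; we do it along a single geodesic, so one derivative suffices. Lemma \ref{lem:herz} is a case of Herz's principle \cite{Her}. Our contribution is the way these are combined.
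\end{enumerate}
\end{remark}

Section \ref{sec:prelim} collects the background. In Section \ref{sec:rep} we derive the formula above and split it in two. The two parts are estimated in Sections \ref{sec:loc} and \ref{sec:glo}.

\section{\textbf{Preliminaries}}\label{sec:prelim}

General references are \cite{GV,He1,He2}. Let $G=KAN$ be a connected noncompact semisimple Lie group of real rank one with finite center. Write $A=\{a_t=\exp tH_0:t\in\R\}$, and define $H(g)\in\R$ by $g\in Ka_{H(g)}N$. We scale $H_0$ so that the eigenvalues of $\operatorname{ad}H_0$ on the Lie algebra of $N$ lie in $\{1,2\}$, and call their multiplicities $m_1$ and $m_2$. For real hyperbolic spaces we choose the scaling with $(m_1,m_2)=(0,d-1)$ rather than $(d-1,0)$. This multiplies $t$ and $\lambda$ by constants and does not affect Theorem \ref{thm:main}. With this choice $m_1$ is always even, and
\[
d=m_1+m_2+1,\qquad \rho=\tfrac12m_1+m_2 .
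\]
Functions on $\X$ are viewed as right $K$-invariant functions on $G$. The group $G$ is unimodular, and with $\int_Kdk=1$ its Haar measure is given by
\[
\int_GF=\int_K\int_0^\infty\int_KF(k_1a_tk_2)\,\Delta(t)\,dk_1\,dt\,dk_2,
\qquad \Delta(t)=(2\sinh t)^{m_1}(2\sinh2t)^{m_2}.
\]
Constants $C$ depend only on $\X$ and $p$ unless we say otherwise.

\subsection{Fourier transform and spherical functions}
For $f\in C_c^\infty(\X)$ the transform
\[
\widetilde f(\lambda,k)=\int_Gf(y)\,e^{(i\lambda-\rho)H(y^{-1}k)}\,dy
\]
decreases rapidly in $\lambda\in\R$, uniformly in $k$. The Plancherel density $|c(\lambda)|^{-2}$ is $O((1+|\lambda|)^{d-1})$, so \eqref{eq:def} converges absolutely.

The spherical function $\phi_\lambda(g)=\int_Ke^{-(i\lambda+\rho)H(gk)}\,dk$ is $K$-biinvariant, even in $\lambda$, unchanged under $g\mapsto g^{-1}$, and bounded by $1$ for real $\lambda$. It satisfies
\begin{gather}
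\phi_\lambda(y^{-1}x)=\int_Ke^{-(i\lambda+\rho)H(x^{-1}k)}\,e^{(i\lambda-\rho)H(y^{-1}k)}\,dk,\label{eq:product}\\
0<\phi_{i\rho_p}(a_t)\le e^{\rho_pt}\phi_0(a_t)\le C(1+t)\,e^{(\rho_p-\rho)t},\qquad t\ge0;\label{eq:phi}
\end{gather}
see \cite[Chapter IV, Lemma 4.4]{He1} and \cite[\S4.6]{GV}.

\subsection{Spherical means}
Put
\[
M_tf(g)=\int_Kf(gka_t)\,dk,\qquad t\in\R .
\]
Since $a_{-t}$ is conjugate to $a_t$ under $K$, we have $M_{-t}=M_t$. Hence $\int f_1\,M_tf_2=\int f_2\,M_tf_1$ for nonnegative $f_1,f_2$ on $\X$.

\begin{lemma}[Herz]\label{lem:herz}
For $1<p<\infty$ we have $\|M_tf\|_p\le\phi_{i\rho_p}(a_t)\,\|f\|_p$.
\end{lemma}

\begin{proof}
Let $h(g)=e^{-2\rho H(g^{-1})}$ and $\kappa=\phi_{i\rho_p}(a_t)$. If $g^{-1}\in k_0AN$, then
\[
H\big((gka_t)^{-1}\big)=H(a_{-t}k^{-1}k_0)+H(g^{-1}).
\]
Integrating over $k$ shows that $M_t(h^{1/p})=\kappa h^{1/p}$ and $M_t(h^{1/p'})=\kappa h^{1/p'}$. By H\"older's inequality,
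\[
|M_tf|^p\le\big(M_t(h^{1/p})\big)^{p-1}M_t\big(|f|^ph^{-1/p'}\big)
=\kappa^{p-1}h^{1/p'}M_t\big(|f|^ph^{-1/p'}\big).
\]
Integrate over $\X$ and move $M_t$ onto $h^{1/p'}$.
\end{proof}

\subsection{The inverse Abel transform}
Let $\nu=n-\frac{d-1}2$, which is $\frac12$ for even $d$ and $1$ for odd $d$. Define
\[
D=\Big(-\frac1{\sinh2s}\,\partial_s\Big)^{n-m_1/2}\Big(-\frac1{\sinh s}\,\partial_s\Big)^{m_1/2},
\qquad
W(s,t)=(\cosh2s-\cosh2t)^{\nu-1}\sinh2s .
\]
The operator $D$ has order $n$ and preserves smooth even functions. We need two descriptions of it.

First, each factor of $D$ is $s^{-2}$ times a smooth function times $s\partial_s$, and $s\partial_s(s^{-2k}v)=s^{-2k}(s\partial_s-2k)v$. Therefore
\begin{equation}\label{eq:Dsmall}
s^{2n}D=\sum_{j=0}^nb_j(s)\,(s\partial_s)^j,\qquad b_j\in C^\infty(\R).
\end{equation}
Second, for $b>0$ every derivative of $1/\sinh bs$ is $O(e^{-bs})$ at infinity, and $2(n-\frac{m_1}2)+\frac{m_1}2=\rho+2\nu$. So for each $s_0>0$,
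\begin{equation}\label{eq:Dlarge}
|Dv(s)|\le C_{s_0}\,e^{-(\rho+2\nu)s}\sum_{j=0}^n|v^{(j)}(s)|,\qquad s\ge s_0 .
\end{equation}

The spherical transform is the Abel transform followed by the Euclidean Fourier transform. Inverting both gives the following classical identity; see \cite[Section 5]{Ko} or \cite[(2.24)]{ADY}.

\begin{theorem}[Abel inversion]\label{thm:abel}
There is a constant $c_\X$ with the following property. If $m$ is even and $v(s)=\int_\R m(\lambda)e^{i\lambda s}\,d\lambda$ belongs to $C_c^\infty(\R)$, then
\begin{equation}\label{eq:abel}
\int_\R m(\lambda)\,\phi_\lambda(a_t)\,|c(\lambda)|^{-2}\,d\lambda
=c_\X\int_t^\infty Dv(s)\,W(s,t)\,ds,\qquad t>0 .
\end{equation}
\end{theorem}

In \cite{ADY} the radial variable is $2t$. For odd $d$ the formula is usually written with the last integration carried out, so that it has $n-1$ derivatives and no integral.

For fixed $t>0$, both sides of \eqref{eq:abel} are bounded by a multiple of $\int(1+|\lambda|)^d|m(\lambda)|\,d\lambda$; on the right this follows from \eqref{eq:Dlarge}. By density, \eqref{eq:abel} holds for every even $m$ for which this integral is finite.

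\subsection{Multipliers on the line}
Write $\cv v$ for the norm of convolution by $v$ on $L^p(\R)$. Mikhlin's theorem \cite[Chapter IV, Theorem 3]{St70} says, for $1<p<\infty$ and $m\in C^1(\R)\cap L^1(\R)$, that
\begin{equation}\label{eq:mikhlin}
v(s)=\int_\R m(\lambda)e^{i\lambda s}\,d\lambda
\quad\Longrightarrow\quad
\cv v\le C\sup_{\lambda\in\R}\big(|m(\lambda)|+|\lambda m'(\lambda)|\big).
\end{equation}
Multiplying $v$ by $e^{i\xi s}$ does not change $\cv v$. Writing $\psi\in C_c^\infty(\R)$ as the integral of its Fourier modes, we get the standard bound
\begin{equation}\label{eq:cutoff}
\cv{\psi v}\le C\big(\|\psi\|_1+\|\psi''\|_1\big)\cv v .
\end{equation}

\section{\textbf{Integral representation of $\Psi_\sigma$}}\label{sec:rep}

Fix $f\in C_c^\infty(\X)$ and normalize $C_\sigma=1$. We first replace $\sigma$ by $\sigma e^{-\epsilon\lambda^2}$ with $0<\epsilon\le1$. Put $z=\sqrt\epsilon\,\lambda$. Then $\partial_\lambda^\alpha e^{-\epsilon\lambda^2}$ is $\epsilon^{\alpha/2}e^{-z^2}$ times a polynomial in $z$, and $\sqrt\epsilon\,(1+|\lambda|)\le1+|z|$. So the new symbols satisfy \eqref{eq:hyp} uniformly in $\epsilon$. As $\epsilon\to0$ the corresponding functions \eqref{eq:def} converge pointwise to $\Psi_\sigma f$.

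By Fatou's lemma we may therefore assume that the derivatives in \eqref{eq:hyp} have Gaussian decay in $\lambda$, as long as our bounds do not depend on that decay. It justifies the differentiations, contour shifts and integrations by parts below.

Set
\[
u(g,s)=\int_\R\sigma(g,\lambda)\,e^{i\lambda s}\,d\lambda,
\qquad
B_sf=\int_0^sW(s,t)\,\Delta(t)\,M_tf\,dt\quad(s>0).
\]
The function $u$ is right $K$-invariant in $g$, and smooth and even in $s$. By \eqref{eq:product} and polar coordinates,
\[
\Psi_\sigma f(g)=\int_0^\infty\Big(\int_\R\sigma(g,\lambda)\,\phi_\lambda(a_t)\,|c(\lambda)|^{-2}\,d\lambda\Big)M_tf(g)\,\Delta(t)\,dt .
\]
We insert \eqref{eq:abel} and interchange the integrals. This is allowed because $M_tf(g)$ is bounded and vanishes for large $t$, while $e^{(\rho+2\nu)s}Du(g,s)$ is bounded for $s\ge0$. We obtain
\begin{equation}\label{eq:rep}
\Psi_\sigma f(g)=c_\X\int_0^\infty Du(g,s)\,B_sf(g)\,ds .
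\end{equation}

\textbf{Splitting the operator.} Choose an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Then $\Psi_\sigma=c_\X(\Psi_\sigma^{loc}+\Psi_\sigma^{glo})$, where
\begin{align*}
\Psi_\sigma^{loc}f(g)&=\int_0^2\chi(s)\,Du(g,s)\,B_sf(g)\,ds,\\
\Psi_\sigma^{glo}f(g)&=\int_1^\infty(1-\chi(s))\,Du(g,s)\,B_sf(g)\,ds .
\end{align*}
Theorem \ref{thm:main} thus follows from Theorems \ref{thm:loc} and \ref{thm:glo}.

\section{\textbf{Analysis of the local part}}\label{sec:loc}

\begin{theorem}\label{thm:loc}
We have $\|\Psi_\sigma^{loc}f\|_p\le C\|f\|_p$.
\end{theorem}

The next lemma freezes the space variable and transfers the estimate to the line in one step. Let $Y$ be the derivative along the geodesic flow, $YF(g)=\partial_rF(ga_r)|_{r=0}$.

\begin{lemma}\label{lem:transfer}
Let $w(g,s)$ and $Yw(g,s)$ be continuous on $G\times\R$ and vanish for $|s|\ge2$. Suppose that $\cv{w(g,\cdot)}\le\Lambda$ and $\cv{Yw(g,\cdot)}\le\Lambda$ for every $g\in G$. For $0\le\tau\le1$ put
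\[
Tf(g)=\int_\R w(g,s)\,f(ga_{\tau s})\,ds .
\]
Then $\|Tf\|_{L^p(G)}\le12\Lambda\|f\|_{L^p(G)}$ for all $f\in C_c(G)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:loc} assuming Lemma \ref{lem:transfer}}]
\emph{Step I: reduction to geodesics.} Substitute $t=\tau s$ in the definition of $B_s$. We have
\begin{equation}\label{eq:cosh}
\cosh2s-\cosh2t=2\sinh(s+t)\sinh(s-t),
\end{equation}
and $y^{-1}\sinh y$ is smooth, even and positive. Since $2+2(\nu-1)+(d-1)=2n$, it follows that
\[
s\,W(s,\tau s)\,\Delta(\tau s)=(1-\tau)^{\nu-1}s^{2n}\,\omega(\tau,s),\qquad s>0,\quad 0<\tau<1,
\]
where $\omega$ is smooth on $[0,1]\times\R$ and even in $s$. Define
\[
w_\tau(g,s)=\chi(s)\,\omega(\tau,s)\,s^{2n}Du(g,s),
\qquad
T_\tau f(g)=\int_\R w_\tau(g,s)\,f(ga_{\tau s})\,ds .
\]
Both $w_\tau(g,s)$ and $M_{\tau s}f(g)$ are even in $s$, and $w_\tau(gk,s)=w_\tau(g,s)$ for $k\in K$. Hence
\begin{align*}
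\Psi_\sigma^{loc}f(g)
&=\frac12\int_0^1(1-\tau)^{\nu-1}\int_\R w_\tau(g,s)\,M_{\tau s}f(g)\,ds\,d\tau\\
&=\frac12\int_0^1(1-\tau)^{\nu-1}\int_KT_\tau f(gk)\,dk\,d\tau .
\end{align*}
As $\nu>0$, Minkowski's inequality reduces the theorem to a bound for $T_\tau$ that is uniform in $\tau$.

\emph{Step II: the kernels on the line.} By \eqref{eq:Dsmall},
\[
w_\tau(g,s)=\sum_{j=0}^n\psi_j(\tau,s)\,(s\partial_s)^ju(g,s),\qquad \psi_j=\chi\,\omega\,b_j .
\]
Each $\psi_j$ is smooth on $[0,1]\times\R$ and supported in $|s|\le2$. Integration by parts gives
\[
(s\partial_s)^ju(g,s)=\int_\R\sigma_j(g,\lambda)\,e^{i\lambda s}\,d\lambda,
\qquad \sigma_j=(-1-\lambda\partial_\lambda)^j\sigma .
\]
Since $j+1\le n+1$, the hypothesis \eqref{eq:hyp} gives $|\sigma_j|+|\lambda\partial_\lambda\sigma_j|\le C$ for real $\lambda$. Now \eqref{eq:mikhlin} and \eqref{eq:cutoff} yield $\cv{w_\tau(g,\cdot)}\le C$, uniformly in $g$ and $\tau$. The same argument with $Y\sigma$ in place of $\sigma$ bounds $\cv{Yw_\tau(g,\cdot)}$. Lemma \ref{lem:transfer} completes the proof.
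\end{proof}

\subsection{Proof of Lemma \ref{lem:transfer}}
For fixed $g$, apply the inequality $|\varphi(0)|\le\|\varphi\|_{L^p(0,1)}+\|\varphi'\|_{L^p(0,1)}$ to
\[
\varphi(r)=\int_\R w(ga_{\tau r},s)\,f(ga_{\tau s})\,ds .
\]
Taking $L^p$ norms in $g$ gives $\|Tf\|_p\le I(w)+\tau I(Yw)$, where
\begin{align*}
I(v)^p&=\int_0^1\int_G\Big|\int_\R v(ga_{\tau r},s)\,f(ga_{\tau s})\,ds\Big|^p\,dg\,dr\\
&=\int_G\int_0^1\Big|\int_\R v(g,s)\,f(ga_{\tau(s-r)})\,ds\Big|^p\,dr\,dg .
\end{align*}
The second line comes from replacing $g$ by $ga_{-\tau r}$. Its innermost integral is the value at $r$ of the convolution of $v(g,\cdot)$ with $y\mapsto f(ga_{-\tau y})\mathbf 1_{[-3,3]}(y)$. So for $v=w$ and for $v=Yw$,
\[
I(v)^p\le\Lambda^p\int_G\int_{-3}^3|f(ga_{-\tau y})|^p\,dy\,dg=6\Lambda^p\|f\|_p^p .
\]
This proves the lemma. \qed

\section{\textbf{Analysis of the global part}}\label{sec:glo}

\begin{theorem}\label{thm:glo}
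We have $\|\Psi_\sigma^{glo}f\|_p\le C\|f\|_p$.
\end{theorem}

Put $\gamma=\rho+\rho_p+2\nu$ and $q=\min(p,2)$. The first of the following lemmas bounds the growth of $B_s$. The second shows that the decay of $Du$ makes up for it.

\begin{lemma}\label{lem:B}
For $s\ge1$ we have $\|B_sf\|_p\le Cs\,e^{\gamma s}\|f\|_p$.
\end{lemma}

\begin{proof}
Let $s\ge1$ and $0<t<s$. By \eqref{eq:cosh}, $\cosh2s-\cosh2t\ge C^{-1}e^{2s}\min(1,s-t)$. Hence $W(s,t)\le Ce^{2\nu s}(1+(s-t)^{-1/2})$. Using Lemma \ref{lem:herz}, \eqref{eq:phi} and $\Delta(t)\le e^{2\rho t}$, we get
\[
\|B_sf\|_p\le Cs\,e^{2\nu s}\|f\|_p\int_0^s\big(1+(s-t)^{-1/2}\big)e^{(\rho+\rho_p)t}\,dt
\le Cs\,e^{\gamma s}\|f\|_p .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:u}
For every $g\in G$ we have $\big\|s^{n+1}e^{\gamma s}Du(g,s)\big\|_{L^{q'}([1,\infty),ds)}\le C$.
\end{lemma}

\begin{proof}
Let $0\le j\le n$ and $F_j(\lambda)=(i\lambda)^j\sigma(g,\lambda)$, so that $\partial_s^ju(g,s)=\int_\R F_j(\lambda)e^{i\lambda s}\,d\lambda$. Shift the contour to $\R+i\rho_p$ (there is no shift if $p=2$) and integrate by parts $n+1$ times:
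\[
s^{n+1}e^{\rho_ps}\,\partial_s^ju(g,s)=i^{n+1}\int_\R F_j^{(n+1)}(\lambda+i\rho_p)\,e^{i\lambda s}\,d\lambda .
\]
By \eqref{eq:hyp} and Leibniz's rule, $|F_j^{(n+1)}(\lambda+i\rho_p)|\le C(1+|\lambda|)^{-1}$. This majorant lies in $L^q(\R)$, and $1<q\le2$. By the Hausdorff--Young inequality the left side above has $L^{q'}(\R)$ norm at most $C$. Summing over $j$ and using \eqref{eq:Dlarge} proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:glo}}]
H\"older's inequality in $s$ and Lemma \ref{lem:u} give
\[
|\Psi_\sigma^{glo}f(g)|\le C\Big(\int_1^\infty\big(s^{-n-1}e^{-\gamma s}|B_sf(g)|\big)^q\,ds\Big)^{1/q}.
\]
Since $q\le p$, Minkowski's inequality and Lemma \ref{lem:B} yield
\[
\|\Psi_\sigma^{glo}f\|_p
\le C\Big(\int_1^\infty\big(s^{-n-1}e^{-\gamma s}\|B_sf\|_p\big)^q\,ds\Big)^{1/q}
\le C\Big(\int_1^\infty s^{-nq}\,ds\Big)^{1/q}\|f\|_p .
\]
The last integral is finite because $n\ge1$ and $q>1$. This proves Theorem \ref{thm:glo}, and with it Theorem \ref{thm:main}.
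\end{proof}

\begin{remark}
\begin{enumerate}
\item The local part uses \eqref{eq:hyp} only for real $\lambda$. As in \cite{PR}, the global part uses it only for $\beta=0$.
\item The proof explains the number $n+1$ in \eqref{eq:hyp}. The operator $D$ costs $n$ derivatives of the symbol, and each of the two estimates on the line costs one more.
\item The argument depends on the explicit form of \eqref{eq:abel}. It does not address the higher rank problem raised in \cite[Section 8]{PR}.
\end{enumerate}
\end{remark}

\end{document}
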